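\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Parity}{\mathrm{Parity}}
\newcommand{\Buchi}{\mathrm{Buchi}}
\newcommand{\Source}{\mathrm{Source}}
\newcommand{\AF}{\mathsf{AssumeFair}}
\newcommand{\sure}{\langle\!\langle 1\rangle\!\rangle_{\mathit{sure}}}
\newcommand{\almost}{\langle\!\langle 1\rangle\!\rangle_{\mathit{almost}}}
\newcommand{\wt}{\widetilde}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{Fair Environment Assumptions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An unrealizable specification can often be repaired by assuming that the
environment treats some edges of the synthesis game fairly. Chatterjee,
Henzinger, and Jobstmann compute such assumptions by means of a reduction
theorem: the system wins a parity game against a fair environment if and only
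if it wins a derived probabilistic game almost surely. We give a short,
self-contained proof of this theorem. The proof is one induction on the
complement of a maximal set of states, and it uses no determinacy theorem, no
attractors, and no end components. The construction printed in the original
paper needs a small correction, which we make. We also give direct proofs that
minimizing the number of fair edges is NP-hard and that the two-step algorithm
for computing assumptions is correct.
\end{abstract}

\section{Introduction}

Reactive synthesis is a game between a system (player~1) and its environment
(player~2). The system often loses only because the environment may make moves
that no real environment makes, or may postpone a move forever. Chatterjee,
Henzinger, and Jobstmann~\cite{CHJ08} repair such games in two steps. They
forbid some edges of the environment, and they declare some of the others
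\emph{fair}: a fair edge must be taken infinitely often if its source is
visited infinitely often.

The second step needs a test of whether a given set of fair edges lets the
system win. The central theorem of~\cite{CHJ08}, its Theorem~10, provides one.
It replaces fair choices by random choices, and it asserts that winning against
every fair environment then becomes winning with probability~1. (Theorem
numbers refer to the arXiv version.) One direction is easy, because random
plays are almost surely fair. The difficulty lies in the other direction. A
strategy that wins with probability~1 may lose some fair plays, so one has to
find a strategy that loses none.

\head{Example.}
Let $s$ be a player-2 state of priority~1 with a self-loop and an edge to an
absorbing state $t$ of priority~0. If the edge $(s,t)$ is fair, then every fair
play reaches $t$, and player~1 wins. If only the self-loop is fair, then
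player~2 wins with the fair play $s^\omega$.

The second case shows that the theorem is false for the construction as printed
in~\cite{CHJ08}. There $s$ becomes probabilistic and moves with positive
probability to a player-2 copy $\wt{s}$, which has only the \emph{non-fair}
edges of $s$. In the example $\wt{s}$ must move to $t$, so player~1 wins almost
surely. The remedy is to give the copy \emph{all} edges of $s$. We prove the
theorem with this correction, for all game graphs, all parity objectives, and
all sets of fair edges.

\head{Contributions.}
Call a set of states \emph{good} for a player if some memoryless strategy of
that player wins every fair play that visits the set infinitely often. We show
that the opponent wins all fair plays from the complement of any maximal good
set (Lemma~\ref{lem:main}). Applied inside the almost-sure winning set, this
lemma yields the difficult direction, and with it the reduction theorem
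(Theorem~\ref{thm:main}). The proof cites no result on games, and it uses
nothing about probabilistic convergence beyond $(1-q)^k\to0$ for $0<q\le1$.

We also reprove the other two principal results of~\cite{CHJ08}. For the
NP-hardness of minimizing the number of fair edges (Theorem~11 there), a
gadget-free reduction from vertex cover replaces the grid construction for
3SAT. For the correctness of the two-step algorithm (Theorem~13 there), we give
a direct argument.

\head{Related works.}
The proof sketched in~\cite{CHJ08} transfers memoryless strategies between the
two games. It thus rests on the existence of such strategies in Rabin games and
in probabilistic parity games~\cite{CJH03}, and the latter fact contains the
difficulty of the theorem. Banerjee et al.~\cite{BMMSS23} prove the
correspondence between fair and random edges for Rabin objectives and give
fixpoint algorithms. Hausmann et al.~\cite{HPSS} reduce fair parity games to
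ordinary ones by gadgets. Asarin et al.~\cite{ACV10} treat a different notion
of fairness, based on Banach--Mazur games. The corrected form of the
construction can be seen in a worked example of the tool paper~\cite{Gist}, so
we claim no novelty for it.

Closest to our argument are the recursive proofs of McNaughton~\cite{McN93} and
Zielonka~\cite{Zie98}, and their adaptations to probabilistic
games~\cite{Horn09,HSTZ16} and to fair games~\cite{SS23}. From this line of
work we take the use of the extreme priority, the passage to a subgame with the
roles of the players exchanged, and the device of examining the complement of a
maximal set. The recursive scheme removes the attractor of the extreme
priority, solves the rest, removes the attractor of the opponent's winning set,
and repeats. In its adaptations one must also keep track of which player
benefits from chance or fairness. What we add is the choice of the set to be
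maximized. The states of extreme priority, winning sets, and the attractors of
both are all good sets, so one maximality argument replaces these steps, and it
treats the two players alike. Good sets resemble the quasi-dominions
of~\cite{BDM16}, which constrain only the plays that stay in the set. Other
attractor-free proofs, for deterministic parity games without fairness, are due
to Haddad~\cite{Had18} and Le Roux~\cite{LeR18}.

Brenguier~\cite{Bre16} disputes the claim of~\cite{CHJ08} that minimal safety
assumptions are unique. We neither use nor prove that claim.

\head{Outline.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:fair} contains
the induction. Section~\ref{sec:live} derives the reduction theorem and treats
minimal sets of fair edges, and Section~\ref{sec:combine} adds the safety
assumption.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Game graphs.}
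A \emph{probabilistic game graph} $G=((S,E),(S_1,S_2,S_P),\delta)$ is a finite
directed graph in which every state $s$ has a nonempty set $E(s)$ of
successors. Player~$i$ picks the successor at the states of $S_i$. At $s\in
S_P$ the successor is drawn from a distribution $\delta(s)$ with support
$E(s)$. The graph is \emph{deterministic} if $S_P=\emptyset$. We write $E_2$
and $E_P$ for the sets of edges leaving $S_2$ and $S_P$. If every state of
$U\subseteq S$ has a successor in $U$, and every probabilistic state of $U$ has
all its successors in $U$, then $U$ induces a game graph $G[U]$. Its plays are
the plays of $G$ that stay in $U$.

\head{Plays and Strategies.}
A \emph{play} $\pi$ is an infinite path, and $\Inf(\pi)$ is the set of states
that it visits infinitely often. A \emph{strategy} of player~$i$ assigns to
each finite path ending in $S_i$ a successor of its last state. A
\emph{memoryless strategy on} $T\subseteq S$ assigns a successor to each state
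of $T\cap S_i$ and prescribes nothing elsewhere. When a full strategy is
needed, we extend it arbitrarily. A path \emph{follows} a strategy if it makes
all the moves that the strategy prescribes.

\head{Objectives and Winning.}
An \emph{objective} is a set of plays. Given priorities $p\colon
S\to\mathbb{N}$, the objective $\Parity(p)$ consists of the plays $\pi$ for
which $\min p(\Inf(\pi))$ is even. We say that player~1 \emph{wins} these plays
and that player~2 wins the others. The objective $\Buchi(F)$ is the case of
priority~0 on $F$ and priority~1 elsewhere. A state $s$ belongs to
$\sure(\Phi)$ if player~1 has a strategy such that every play from $s$ that
follows it lies in $\Phi$. It belongs to $\almost(\Phi)$ if she has a strategy
such that, against every strategy of player~2, the play from $s$ lies in $\Phi$
with probability~1.

\head{Fairness.}
Let $X\subseteq E$. A play $\pi$ is \emph{edge-fair for} $X$ if it takes
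infinitely often every edge $(s,t)\in X$ with $s\in\Inf(\pi)$. It is
\emph{state-fair for} $X$ if $t\in\Inf(\pi)$ for every such edge. Edge-fair
plays are state-fair. In a probabilistic game graph, \emph{fair} means
state-fair for $E_P$. Whether a play is fair, and who wins it, depend only on
$\Inf(\pi)$. Neither changes when a prefix is deleted.

\begin{lemma}\label{lem:random}
For every starting state and every pair of strategies, the play is almost
surely edge-fair for $E_P$, and hence fair.
\end{lemma}
\begin{proof}
Fix $(s,t)\in E_P$, of probability $q>0$, and a time $n$. The probability that
$s$ is visited at least $k$ times after time $n$, with none of the first $k$ of
these visits followed by $t$, is at most $(1-q)^k$. So the event that $s$ is
visited infinitely often but $(s,t)$ is never taken after time $n$ has
probability~0. There are countably many such events. \qed
\end{proof}

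\section{Fair Plays in Probabilistic Games}
\label{sec:fair}

In this section $G$ is a probabilistic game graph with priorities $p$.

\subsection{Good Sets on Games}

A set $T\subseteq S$ is \emph{good for player~$i$} if that player has a
memoryless strategy on $T$, called a \emph{witness}, such that every fair play
that follows it and visits $T$ infinitely often is won by player~$i$. The play
may start anywhere and may leave $T$. The empty set is good, so each player has
a good set that is maximal under inclusion.

\begin{lemma}\label{lem:main}
Let $T$ be a maximal good set for player~$i$, let $j$ be the other player, and
let $B=S\setminus T$. Player~$j$ has a memoryless strategy on $B$ such that
every play that starts in $B$ and follows it stays in $B$ and, if fair, is won
by player~$j$.
\end{lemma}
\begin{proof}
We use induction on $|B|$, for all game graphs and both players at once. The
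case $B=\emptyset$ is trivial, so let $B\ne\emptyset$. Fix a witness $\sigma$
for $T$.

\smallskip\noindent
(a) \emph{Each state of $B\setminus S_j$ has all its successors in $B$, and each
state of $B\cap S_j$ has a successor in $B$.}
Suppose that $s\in B$ violates this. If $s\in S_i$, extend $\sigma$ by a move
from $s$ into $T$. Whether $s$ lies in $S_i$, $S_P$, or $S_j$, a fair play that
follows $\sigma$ and visits $s$ infinitely often now visits $T$ infinitely
often. So $T\cup\{s\}$ is good, contrary to maximality. In particular, $G[B]$
is a game graph.

\smallskip\noindent
(b) \emph{In $G[B]$, only the empty set is good for player~$i$.}
Let $T'$ be good for player~$i$ in $G[B]$, with witness $\sigma'$. Consider a
fair play of $G$ that follows $\sigma$ and $\sigma'$ and visits $T\cup T'$
infinitely often. Either it visits $T$ infinitely often, or it has a suffix
that is a fair play of $G[B]$ and visits $T'$ infinitely often. Player~$i$ wins
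it in both cases. So $T\cup T'$ is good in $G$, and $T'=\emptyset$ by
maximality.

\smallskip\noindent
(c) \emph{In $G[B]$, the whole set $B$ is good for player~$j$.}
The states of least priority in $B$ form a nonempty set that is good in $G[B]$
for player~1 if that priority is even, and for player~2 if it is odd. By~(b),
it is good for player~$j$. Hence a maximal good set $R$ for player~$j$ in
$G[B]$ is nonempty, and $|B\setminus R|<|B|$. The induction hypothesis, applied
to $G[B]$ and $R$, gives player~$i$ a memoryless strategy on $B\setminus R$
that wins all fair plays of $G[B]$ starting there. A play that visits
$B\setminus R$ has a suffix starting there, so $B\setminus R$ is good for
player~$i$ in $G[B]$. By~(b), $R=B$.

\smallskip
Take a witness for~(c). By~(a), a play of $G$ that starts in $B$ and follows it
stays in $B$. If the play is fair, player~$j$ wins it by~(c). \qed
\end{proof}

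\subsection{From Almost All Plays to All Fair Plays}

\begin{theorem}\label{thm:almost}
Let $W=\almost(\Parity(p))$. Player~1 has a memoryless strategy that wins every
fair play that starts in $W$ and follows it.
\end{theorem}
\begin{proof}
For each $s\in W$ fix a strategy $\alpha_s$ that wins almost surely from $s$.
Every finite path from $s$ that follows $\alpha_s$ ends in $W$. Indeed,
player~2 can move along this path, which then has positive probability, and
continue with any strategy $\beta$. So the continuation of $\alpha_s$ after the
path wins against every $\beta$ with probability~1. Taking paths with one edge,
we see that $W$ contains a successor of each of its player-1 states and all
successors of its other states. Thus $G[W]$ is a game graph.

Let $T$ be a maximal good set for player~1 in $G[W]$, and suppose that $s\in
W\setminus T$. Let player~2 use the strategy of Lemma~\ref{lem:main} against
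$\alpha_s$. The play from $s$ stays in $W$, and it is almost surely fair by
Lemma~\ref{lem:random}. So player~2 wins with probability~1, contrary to the
choice of $\alpha_s$. Hence $T=W$. A witness for $T$ keeps every play from $W$
inside $W$, and therefore wins it if it is fair. \qed
\end{proof}

\section{Liveness Assumptions}
\label{sec:live}

\subsection{Testing Strongly Fair Assumptions}

Let $G$ be a deterministic game graph, let $\Phi=\Parity(p)$, and let
$E_l\subseteq E_2$ be the set of fair edges. We write $E_l(s)$ for the
successors of $s$ along $E_l$, and $\Source(E_l)$ for the set of states with
$E_l(s)\neq\emptyset$. Define
\begin{align*}
\AF(E_l,\Phi)&=\Phi\cup\{\pi\mid \pi\text{ is not state-fair for }E_l\},\\
\AF^e(E_l,\Phi)&=\Phi\cup\{\pi\mid \pi\text{ is not edge-fair for }E_l\}.
\end{align*}
The first objective is the formal definition in~\cite{CHJ08}, and the second is
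the one described there in words. We treat both. The set $E_l$ is
\emph{sufficient for} a state $s$ if $s\in\sure(\AF(E_l,\Phi))$.

\head{Reduction.}
Call a state $s\in\Source(E_l)$ \emph{mixed} if $E_l(s)\ne E(s)$. The
probabilistic game graph $\wt{G}$, with priorities $\wt{p}$, arises from $G$
and $p$ by two changes.
\begin{enumerate}
\item Each mixed state $s$ gets a \emph{copy} $\wt{s}$. This is a new player-2
state with priority $p(s)$ and successor set $E(s)$.
\item Each $s\in\Source(E_l)$ becomes probabilistic. Its distribution is
uniform on $E_l(s)\cup\{\wt{s}\}$ if $s$ is mixed, and on $E_l(s)$ otherwise.
\end{enumerate}
Erasing the copies from a play of $\wt{G}$ that starts in $S$ gives a play of
$G$, its \emph{projection}. Inserting $\wt{s}$ after every occurrence of a
mixed state $s$ turns a play of $G$ into a play of $\wt{G}$, its \emph{lift}.
Neither operation changes the winner, since a copy always comes directly after
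its original and has the same priority.

\begin{theorem}[Reduction theorem]\label{thm:main}
With the first set taken in $\wt{G}$ and the other two in $G$,
\[
\almost(\Parity(\wt{p}))\cap S
=\sure(\AF(E_l,\Phi))
=\sure(\AF^e(E_l,\Phi)).
\]
A single memoryless strategy wins both objectives in $G$ from all these states.
\end{theorem}
\begin{proof}
We show that each set is contained in the next, cyclically.

Let $\alpha$ be the strategy of Theorem~\ref{thm:almost} for $\wt{G}$. Player~1
has the same states and moves in both graphs, so $\alpha$ is also a strategy in
$G$. Let $\pi$ be a play of $G$ that starts in the first set, follows $\alpha$,
and is state-fair for $E_l$. Its lift follows $\alpha$. The lift is also fair:
if a probabilistic state $s$ occurs infinitely often, then so do the states of
$E_l(s)$, by assumption, and so does $\wt{s}$ if it exists. Hence player~1 wins
the lift, and $\pi\in\Phi$.

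The second inclusion holds because $\AF(E_l,\Phi)\subseteq\AF^e(E_l,\Phi)$.

For the third, let $\alpha$ win $\AF^e(E_l,\Phi)$ from $s$ in $G$. In $\wt{G}$,
let player~1 apply $\alpha$ to the history with the copies erased. Whatever
player~2 does, the projection of the play follows $\alpha$. Every edge of $E_l$
is an edge of $\wt{G}$ that leaves a probabilistic state, so by
Lemma~\ref{lem:random} the projection is almost surely edge-fair for $E_l$.
Hence it lies in $\Phi$ almost surely. \qed
\end{proof}

\begin{remark}
The construction printed in~\cite{CHJ08} gives $\wt{s}$ the successors
$E(s)\setminus E_l(s)$. It also lists $E(s)\cup\{\wt{s}\}$ as the successors of
a mixed state $s$, while its explanation describes $E_l(s)\cup\{\wt{s}\}$.
Under either reading, the proof of the third inclusion applies unchanged, and
the example in the introduction refutes the first inclusion. Without mixed
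states, the printed graph is the same as ours.
\end{remark}

The graph $\wt{G}$ has the same priorities as $G$ and at most twice as many
states and edges, so the correction does not affect the algorithmic use of the
theorem. Almost-sure winning with $d$ priorities reduces in polynomial time to
winning a deterministic parity game with $O(d)$ priorities~\cite{CJH03}. The
latter problem is in NP $\cap$ coNP~\cite{EJS93}, and in P if the number of
priorities is bounded~\cite{Zie98}. These cited results are needed only for the
following consequence.

\begin{corollary}
Whether $E_l$ is sufficient for a given state is in NP $\cap$ coNP for parity
objectives, and in P for B\"uchi and co-B\"uchi objectives.
\end{corollary}

\subsection{Minimizing Strongly Fair Assumptions}

\noindent{\bf Locally minimal sets.}
The objective $\AF(E_l,\Phi)$ grows with $E_l$, so supersets of sufficient sets
are sufficient. As in~\cite{CHJ08}, start from a sufficient set, examine its
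edges in turn, and delete an edge whenever the rest is still sufficient. The
result is \emph{locally minimal}, meaning that no proper subset is sufficient.
For if a sufficient subset omitted a surviving edge, that edge would have been
deleted when it was examined.

\head{Sets of minimum size.}
We reduce from vertex cover, which is NP-hard~\cite{Karp72}. Let $(V,K)$ be an
undirected graph with $K\ne\emptyset$. The game has the states $\{s_I,b\}\cup
K\cup V$ and the objective $\Buchi(\{b\})$. At $s_I$, player~2 picks some $e\in
K$. At $e$, player~1 picks an endpoint $v$ of $e$. At $v$, player~2 either
takes a self-loop or moves to $b$, which is an absorbing player-1 state.

\begin{theorem}
It is NP-hard to decide, given a deterministic game graph with a B\"uchi
objective, a state, and a number $k$, whether some set of at most $k$ fair
edges is sufficient for that state.
\end{theorem}
\begin{proof}
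Given $E_l$ in the game above, let $U=\{v\in V\mid(v,b)\in E_l\}$. If $U$ is a
vertex cover, player~1 picks an endpoint in $U$, and the play reaches $b$ or is
not state-fair. If $U$ misses some $e\in K$, player~2 moves to $e$ and then
loops forever at the chosen endpoint $v$. This play avoids $b$, and it is
state-fair because no edge of $E_l$ other than the loop can leave $v$. So $E_l$
is sufficient for $s_I$ exactly when $U$ is a vertex cover. Now $|U|\le|E_l|$,
and every $U\subseteq V$ arises from a set $E_l$ of size $|U|$. Hence the
minimum sizes of a sufficient set and of a vertex cover are equal. \qed
\end{proof}

\section{Combining Safety and Liveness Assumptions}
\label{sec:combine}

A \emph{synthesis game} for an $\omega$-regular specification
$\varphi$~\cite{PR89,CHJ08} is a deterministic game graph $G$ with an initial
state $s_I\in S_1$ and a parity objective $\Phi$, in which the players
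alternate. The edges leaving a player-1 state correspond bijectively to the
output letters, and those leaving a player-2 state to the input letters. Plays
from $s_I$ thus correspond bijectively to words, and a play lies in $\Phi$
exactly when its word satisfies $\varphi$. Finite-memory strategies of player~1
give Moore transducers for the system, and those of player~2 give Mealy
transducers for the environment. Reachability and safety objectives are put in
B\"uchi form by recording in the state whether a target state, or an unsafe
state, has been seen.

A language $\psi$ is a \emph{sufficient assumption} if some system transducer
generates only words that satisfy $\psi\to\varphi$. It is \emph{realizable for
the environment} if some environment transducer generates only words in $\psi$.
If $\psi$ has both properties, then running the two transducers together
produces a word satisfying $\varphi$. So such an assumption can exist only for
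satisfiable $\varphi$.

Let $C$ be the set of states from which some play lies in $\Phi$. Since $\Phi$
is closed under taking suffixes, every play in $\Phi$ stays in $C$, and every
state of $C$ has a successor in $C$. The algorithm of~\cite{CHJ08} has two
steps.
\begin{enumerate}
\item \emph{Safety.} Let $E_s$ be the set of player-2 edges from $C$ to
$S\setminus C$. Form $G'$ by redirecting these edges to a new absorbing
player-1 state $\top$ of priority~0.
\item \emph{Liveness.} Let $E_r=E_2\setminus E_s$ be the set of remaining
player-2 edges. If $E_r$ is not sufficient for $s_I$ in $G'$, return
$\psi=\emptyset$. Otherwise shrink $E_r$ to a locally minimal sufficient set
$E_l$, and return the set $\psi$ of words whose plays avoid $E_s$ and are
edge-fair for $E_l$.
\end{enumerate}
Fair edges are drawn from $E_r$ only, as the introduction of~\cite{CHJ08}
prescribes. Thus no edge is both forbidden and required.

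\begin{theorem}
If the returned language $\psi$ is nonempty, then it is a sufficient assumption
for $\varphi$ and is realizable for the environment. If $\varphi$ is
satisfiable and $\Phi$ is a B\"uchi, reachability, or safety objective, then
$\psi$ is nonempty.
\end{theorem}
\begin{proof}
Suppose that $E_r$ is sufficient for $s_I$ in $G'$, which is the case whenever
$\psi\ne\emptyset$. Theorem~\ref{thm:main} gives a memoryless strategy that
wins $\AF(E_l,\Phi)$ from $s_I$ in $G'$. It is also a strategy in $G$, and so
defines a system transducer. If a word generated by this transducer lies in
$\psi$, then its play avoids $E_s$, so it is a play of $G'$, and it is
edge-fair for $E_l$. The play therefore lies in $\Phi$. Thus $\psi$ is a
sufficient assumption.

Every player-2 state has an edge in $E_r$, because states of $C$ have a
successor in $C$ and other states have no edge in $E_s$. At each of his states,
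let player~2 take its edges in $E_r$ in cyclic order. This finite-memory
strategy avoids $E_s$ and makes every play edge-fair for $E_r\supseteq E_l$. So
$\psi$ is realizable for the environment, and in particular nonempty.

It remains to show that $E_r$ is sufficient for $s_I$ in $G'$ when $\varphi$ is
satisfiable and $\Phi=\Buchi(F)$. In this case $s_I\in C$, and every $s\in C$
has a finite distance $d(s)$ to $F\cap C$ along paths inside $C$. Let player~1
always move within $C$, and decrease $d$ whenever $d>0$. Consider a play $\pi$
of $G'$ from $s_I$ that follows this strategy and is state-fair for $E_r$. If
it reaches $\top$, player~1 wins it. Otherwise it stays in $C$. Take
$s\in\Inf(\pi)$ with $d(s)$ least. If $d(s)>0$, then a successor with smaller
$d$ also lies in $\Inf(\pi)$. For $s\in S_1$ this holds by the strategy, and
for $s\in S_2$ by fairness, since player-2 edges inside $C$ belong to $E_r$.
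This contradicts the choice of $s$. Hence $s\in F$, and player~1 wins $\pi$.
\qed
\end{proof}

\end{document}
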